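\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dz}{\,\mathrm d\bm z}

\title{Euler's Identity and $n/d$-Conjecture for Generic Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi and Zuo proved that $-n/d$ is a pole of the archimedean zeta function, and hence a root of the $b$-function, of a central essential indecomposable hyperplane arrangement with generic multiplicities. We give a short proof from Euler's identity and the inequality of arithmetic and geometric means, without resolution of singularities. The same inequality gives their theorem on the sign of the residue in dimension two.
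\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a non-constant polynomial $f\in\C[z_1,\dots,z_n]$, and write $A_n$ for the algebra of differential operators with polynomial coefficients. We are concerned with two invariants of $f$, one algebraic and one analytic. See \cite{Ber72} for both.

\begin{definition}
(1) The polynomials $b(s)$ such that $P f^{s+1}=b(s)f^s$ for some $P\in A_n[s]$ form a nonzero ideal of $\C[s]$. Its monic generator is the \textit{$b$-function} $b_f(s)$.

\noindent(2) For $\varphi\in C_c^\infty(\C^n)$, the \textit{archimedean zeta function} $Z_{f,\varphi}(s)$ is the meromorphic continuation of $\int_{\C^n}|f|^{2s}\varphi\dz$ from the half-plane $\re s>0$. Here $\mathrm d\bm z$ is Lebesgue measure.
\end{definition}

Nonzero linear forms $f_1,\dots,f_r$ on $\C^n$ define a \textit{central hyperplane arrangement} $A=\{f_1\cdots f_r=0\}$. It is \textit{essential} if the $f_i$ span the space of linear forms. It is \textit{indecomposable} if there are no linear coordinates in which $f_1\cdots f_r$ splits into two non-constant factors with no variable in common. Budur, Musta\c{t}\u{a}, and Teitler \cite{BMT11} reduced the strong monodromy conjecture for arrangements to the following statement.

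\begin{conjecture}[$n/d$-conjecture]\label{conj}
If $A$ is central, essential and indecomposable, and $f=f_1^{a_1}\cdots f_r^{a_r}$ with all $a_i\in\N_{>0}$ has degree $d$, then $-n/d$ is a root of $b_f(s)$.
\end{conjecture}

The purpose of this paper is to give an elementary proof of the main theorem of Shi and Zuo. A subset of a complex manifold is called \textit{analytically open} if its complement is a closed analytic subset. A non-empty analytically open subset of an affine space is therefore dense.

\begin{theorem}[{\cite[Theorem 1.7]{SZ24}}]\label{main}
Assume that the linear forms $f_1,\dots,f_r$ define a central essential indecomposable arrangement in $\C^n$. Fix $\varphi\in C_c^\infty(\C^n)$ with $\varphi\ge0$ and $\varphi(\bm 0)>0$. Then the affine space
\[
H:=\{\bm x\in\C^r\mid x_1+\dots+x_r=1\}
\]
has a non-empty analytically open subset $U$ with the following property. If $\bm a\in\N_{>0}^r$, $d=\sum_i a_i$ and $\bm a/d\in U$, then $-n/d$ is a simple pole of $Z_{\bm f^{\bm a},\varphi}(s)$ and a root of $b_{\bm f^{\bm a}}(s)$, where $\bm f^{\bm a}=f_1^{a_1}\cdots f_r^{a_r}$.
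\end{theorem}

Conjecture \ref{conj} has since been proved for all multiplicities. Davis and Yang \cite{DY26} use multivariate $V$-filtrations and mixed Hodge modules. Wu \cite{Wu26} uses nearby cycles, a log resolution and a logarithmic Akizuki--Nakano vanishing theorem; see also \cite{TX26}. The full conjecture contains the assertion on roots in Theorem \ref{main}, but not the assertion on poles, which can fail for special multiplicities \cite[\S1.1]{DY26}.

The only earlier proof of the whole of Theorem \ref{main} that we know is the one in \cite{SZ24}. We keep its plan: treat the multiplicities as complex variables, and show by positivity that the residue is nonzero at one point. Both steps are carried out differently.

\smallskip
\noindent(1) \textit{Continuation.} In \cite{SZ24}, the integral is continued chart by chart on a log resolution. We delete one hyperplane at a time and apply Euler's identity. This gives a functional equation on $\C^n$ itself (Proposition \ref{equation}).

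\smallskip
\noindent(2) \textit{Non-vanishing.} In \cite{SZ24}, this uses the numerical data of the canonical resolution, the log canonical threshold, and a ``good tuple'' constructed in \cite[Lemmas 4.4--4.6]{BSZ24}. We choose the exponents so that the integrand is a geometric mean of products of $n$ independent linear forms. The inequality of arithmetic and geometric means then gives convergence up to the critical exponent, and homogeneity gives divergence there (Lemma \ref{nonzero}).

\smallskip
The proof uses only linear algebra, Lebesgue integration and the identity theorem. The origins of its ingredients are recorded in Remarks \ref{credit1} and \ref{credit2}. The method is specific to linear forms, and we do not reprove \cite[Theorem 1.9]{SZ24} on arbitrary polynomials.

For $n=2$, the same inequality handles all multiplicities. We obtain \cite[Theorem 1.10]{SZ24} for a larger class of test functions, together with the exact order of the pole.

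\begin{theorem}\label{two}
Let $f_1,\dots,f_r$ be pairwise non-proportional linear forms on $\C^2$, with $r\ge3$. Fix $\varphi\in C_c^\infty(\C^2)$ with $\varphi\ge0$ and $\varphi(\bm 0)>0$. Let $\bm a\in\N_{>0}^r$ and $d=\sum_i a_i$. Then at $s=-2/d$ the function $Z_{\bm f^{\bm a},\varphi}(s)$ has

\noindent(1) a simple pole with positive residue if $\max_i a_i<d/2$;

\noindent(2) a double pole if $\max_i a_i=d/2$;

\noindent(3) a simple pole with negative residue if $\max_i a_i>d/2$.
\end{theorem}

Section \ref{sec2} contains two preliminary lemmas. Theorem \ref{main} is proved in Section \ref{sec3}. Theorem \ref{two} is proved in Section \ref{sec4}, which is not needed for Theorem \ref{main}.

\begin{notation}
(1) Tuples are printed in boldface, $[r]:=\{1,\dots,r\}$, and $\partial_j:=\partial/\partial z_j$. (2) For $\bm s\in\C^r$ and $T\subseteq[r]$, put $s_T:=\sum_{i\in T}s_i$. (3) Put $\bm f^{\bm s}:=\prod_i f_i^{s_i}$, $\bm f^{\bm s+N}:=\prod_i f_i^{s_i+N}$ and $|\bm f|^{2\bm s}:=\prod_i|f_i|^{2s_i}$. Identities involving $\bm f^{\bm s}$ are read locally on $\C^n\setminus A$, with any fixed branches of the $\log f_i$. (4) $P^*$ is the transpose of a differential operator $P$, so that $\int (Pu)\varphi\dz=\int u\,P^*\varphi\dz$ for sufficiently differentiable $u$.
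\end{notation}

\section{Preliminary}\label{sec2}

\subsection{\texorpdfstring{$b$}{b}-function and archimedean zeta function}

The passage from poles to roots is due to Bernstein \cite{Ber72}. We include the argument.

\begin{lemma}\label{poleroot}
If $s_0\in[-1,0)$ is a pole of $Z_{f,\varphi}(s)$, then $b_f(s_0)=0$.
\end{lemma}

\begin{proof}
Write $Pf^{s+1}=b_f(s)f^s$. Setting $s=-1$ shows that $b_f(-1)/f$ is a polynomial, so $b_f(-1)=0$.

Now let $s_0>-1$. Let $\overline P$ and $\overline b_f$ be the complex conjugates of $P$ and $b_f$, with the variable $s$ left unchanged. For $\re s\gg0$ we have $P\overline P\,|f|^{2s+2}=b_f(s)\overline b_f(s)|f|^{2s}$, and so
\[
b_f(s)\overline b_f(s)\,Z_{f,\varphi}(s)=\int_{\C^n}|f|^{2s+2}\,(P\overline P)^*\varphi\dz .
\]
The right-hand side is holomorphic for $\re s>-1$. Hence $|b_f(s_0)|^2=0$.
\end{proof}

\subsection{Hyperplane arrangement and its bases}

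Call $B\subseteq[r]$ a \textit{basis} if $(f_i)_{i\in B}$ is a system of linear coordinates on $\C^n$. If $A$ is essential, then every $i\in[r]$ lies in some basis. The next lemma is the only place where indecomposability is used.

\begin{lemma}\label{bases}
Let $A$ be central, essential and indecomposable. Choose positive real numbers $w_B$, one for each basis $B$, which are linearly independent over $\mathbb Q$, and rescale them so that $\sum_Bw_B=1$. Put $c_i:=\sum_{B\ni i}w_B$. Then
\[
\bm c\in\R_{>0}^r,\qquad c_{[r]}=n,\qquad c_T\notin\mathbb Z\ \text{ for }\varnothing\ne T\subsetneq[r].
\]
\end{lemma}

\begin{proof}
We have $c_T=\sum_Bw_B\,\#(B\cap T)$, which gives the first two assertions. Suppose that $c_T=k\in\mathbb Z$ with $\varnothing\ne T\subsetneq[r]$. Then $\sum_Bw_B(\#(B\cap T)-k)=0$, so $\#(B\cap T)=k$ for every basis $B$.

Fix a basis $B$ and use $(f_j)_{j\in B}$ as coordinates. If the coordinate $f_j$ occurs in $f_i$, then $(B\setminus\{j\})\cup\{i\}$ is also a basis. Hence $i$ and $j$ are both in $T$ or both outside $T$. Thus $\prod_{i\in T}f_i$ and $\prod_{i\notin T}f_i$ have no variable in common, which contradicts indecomposability.
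\end{proof}

\begin{remark}\label{credit1}
The point $\bm c$ lies in the base polytope of the matroid of $A$. The exchange argument above is the standard proof that this polytope has dimension $r-1$ for a connected matroid, see \cite{FS05}. The polytope is known to govern the finiteness of other integrals, for instance in rank one Brascamp--Lieb inequalities \cite{Bar98} and for Feynman periods \cite{Pan23}.
\end{remark}

\section{Archimedean zeta function with several exponents}\label{sec3}

\subsection{Functional equation and meromorphy}

In this subsection the arrangement may be decomposable.

\begin{proposition}\label{equation}
Let $r,N\ge1$, and let $f_1,\dots,f_r$ be nonzero linear forms on $\C^n$ spanning a space of dimension $\rho$. Then there are $P\in A_n[\bm s]$ and $M\ge1$ such that
\begin{equation}\label{eq:fe}
P\,\bm f^{\bm s+N}=q(\bm s)\prod_{l=0}^{M-1}(s_{[r]}+\rho+l)\cdot\bm f^{\bm s},
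\end{equation}
where $q$ is a product of factors $s_T+k$ with $\varnothing\ne T\subsetneq[r]$ and $k\in\N_{>0}$.
\end{proposition}

\begin{proof}
We use induction on $r$. After renumbering and a linear change of coordinates, $f_j=z_j$ for $j\le\rho$. Put $\mathcal M:=A_n[\bm s]\,\bm f^{\bm s+N}$.

\smallskip
\noindent\textit{Step 1: Deleting a hyperplane.}
For each $j\le\rho$, the induction hypothesis gives an identity
\[
P_j\prod_{i\ne j}f_i^{s_i+N}=q_j\prod_{i\ne j}f_i^{s_i},
\]
where $P_j\in A_n[\bm s]$, and $q_j$ is a product of factors $s_T+k$ with $\varnothing\neq T\subseteq[r]\setminus\{j\}$ and $k\in\N_{>0}$. (If $r=1$, take $P_1=q_1=1$.) Let $m$ bound the orders of all the $P_j$. By the Leibniz rule, the operator $z_j^{s_j+N+m}\circ P_j\circ z_j^{-s_j-N}$ belongs to $A_n[\bm s]$. Applying it to $\bm f^{\bm s+N}$, we get
\begin{equation}\label{eq:delete}
q_j\,z_j^{N+m}\bm f^{\bm s}\in\mathcal M .
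\end{equation}

\noindent\textit{Step 2: Euler's identity.}
Put $q:=q_1\cdots q_\rho$ and $M:=\rho(N+m)$. We claim that every monomial $g$ in $z_1,\dots,z_\rho$ of degree $k\le M$ satisfies
\begin{equation}\label{eq:descent}
q\prod_{l=k}^{M-1}(s_{[r]}+\rho+l)\cdot g\bm f^{\bm s}\in\mathcal M .
\end{equation}
If $k=M$, then $g$ is divisible by some $z_j^{N+m}$, and \eqref{eq:delete} applies. In general, $g\bm f^{\bm s}$ is homogeneous of degree $s_{[r]}+k$ in $z_1,\dots,z_\rho$, so
\[
(s_{[r]}+\rho+k)\,g\bm f^{\bm s}=\sum_{j=1}^\rho\partial_j\big(z_jg\bm f^{\bm s}\big).
\]
Thus the claim in degree $k+1$ implies the claim in degree $k$. The case $k=0$ is \eqref{eq:fe}.
\end{proof}

\begin{remark}\label{credit2}
Equations whose scalar factor is a product of linear polynomials exist for arbitrary analytic germs, by Sabbah \cite{Sab87} and Gyoja \cite{Gyo93}. Much sharper ones than \eqref{eq:fe} are known for special arrangements, see for example \cite{Mai16}. The device of removing hyperplanes and then lowering degrees with the Euler operator appears, for one exponent, in \cite{Wal05}. Compare in particular Leykin's argument there that $-1$ is the only integral root of the $b$-function of an arrangement.
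\end{remark}

From now on $A$ is essential, so $\rho=n$. For $\varphi\in C_c^\infty(\C^n)$, the integral
\[
Z_\varphi(\bm s):=\int_{\C^n}|\bm f|^{2\bm s}\varphi\dz
\]
is holomorphic where all $\re s_i>0$. Put $\Omega_N:=\{\bm s\in\C^r\mid\re s_i>-N/2\text{ for all }i\}$, and consider the locally finite union of hyperplanes
\[
\Lambda:=\bigcup_{\varnothing\ne T\subsetneq[r]}\ \bigcup_{k\in\N_{>0}}\{s_T+k=0\}\ \cup\bigcup_{k\in\N_{>0}}\{s_{[r]}+n+k=0\}.
\]

\begin{corollary}\label{continuation}
The function $(s_{[r]}+n)Z_\varphi(\bm s)$ extends to a holomorphic function $R$ on $\C^r\setminus\Lambda$. On $\Omega_N\setminus\Lambda$ we have $R=G_N/p_N$, where $G_N$ is holomorphic on $\Omega_N$ and $p_N$ is a polynomial whose zeros lie in $\Lambda$.
\end{corollary}

\begin{proof}
The scalar factor in \eqref{eq:fe} is $(s_{[r]}+n)p_N(\bm s)$, where the zeros of $p_N$ lie in $\Lambda$. Multiply \eqref{eq:fe} by the antiholomorphic function $\prod_i\bar f_i^{\,s_i}$, which commutes with $P$, and integrate against $\varphi$. When all $\re s_i$ are large we may integrate by parts, and we obtain
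\[
p_N(\bm s)\,(s_{[r]}+n)Z_\varphi(\bm s)=\int_{\C^n}|\bm f|^{2\bm s}(f_1\cdots f_r)^N\,P^*\varphi\dz=:G_N(\bm s).
\]
The integrand is supported in $\operatorname{Supp}\varphi$ and is bounded locally uniformly for $\bm s\in\Omega_N$. So $G_N$ is holomorphic on $\Omega_N$. The convex sets $\Omega_N$ exhaust $\C^r$, and the quotients $G_N/p_N$ agree by the identity theorem.
\end{proof}

For $\bm a\in\R_{>0}^r$, the set of $s\in\C$ with $s\bm a\in\Lambda$ is closed and discrete. The function $R(s\bm a)$ is holomorphic off this set, and
\begin{equation}\label{eq:line}
R(s\bm a)=(a_{[r]}s+n)\int_{\C^n}|\bm f|^{2s\bm a}\varphi\dz\qquad\text{for }\re s>0.
\end{equation}

\subsection{Non-vanishing of the residue and \texorpdfstring{$n/d$}{n/d}-conjecture for generic multiplicities}

Let $A$ and $\varphi$ be as in Theorem \ref{main}, and take $w_B$ and $\bm c$ from Lemma \ref{bases}.

\begin{lemma}\label{nonzero}
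We have $-\bm c\notin\Lambda$ and $R(-\bm c)\ne0$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{bases}. Put $h:=|\bm f|^{2\bm c}$ and $h_B:=\prod_{i\in B}|f_i|^2$, so that $h=\prod_Bh_B^{w_B}$. For real $t$, the inequality of arithmetic and geometric means gives
\[
h^t\le\sum_Bw_B\,h_B^t\qquad\text{on }\C^n\setminus A.
\]
In suitable linear coordinates $h_B^t=|z_1\cdots z_n|^{2t}$, which is locally integrable for $t>-1$. Hence $J(s):=\int h^s\varphi\dz$ converges and is holomorphic for $\re s>-1$. By \eqref{eq:line} and the identity theorem, $R(s\bm c)=n(s+1)J(s)$ whenever $\re s>-1$ and $s\bm c\notin\Lambda$.

Suppose that $R(-\bm c)=0$. Since $R(s\bm c)$ is holomorphic at $s=-1$, the integral $J(t)$ stays bounded as $t\downarrow-1$. Fatou's lemma then gives $\int h^{-1}\varphi\dz<\infty$. But $h$ is homogeneous of degree $2n$, so the measure $h^{-1}\mathrm d\bm z$ gives the same nonzero mass to all the shells $\{2^{-k-1}<\|\bm z\|\le2^{-k}\}$. As $\varphi\ge\varphi(\bm 0)/2>0$ on infinitely many of them, this is a contradiction.
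\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
U:=\{\bm x\in H\mid -n\bm x\notin\Lambda\text{ and }R(-n\bm x)\ne0\}.
\]
On the open subset of $H$ where $-n\bm x\in\Omega_N$, the complement of $U$ is the union of the analytic sets $\{-n\bm x\in\Lambda\}$ and $\{G_N(-n\bm x)=0\}$. These open subsets cover $H$, so $U$ is analytically open. It contains $\bm c/n$ by Lemma \ref{nonzero}.

Let $\bm a\in\N_{>0}^r$ with $\bm a/d\in U$. By \eqref{eq:line},
\[
Z_{\bm f^{\bm a},\varphi}(s)=\frac{R(s\bm a)}{ds+n},
\]
and the numerator is holomorphic and nonzero at $s=-n/d$. So $-n/d$ is a simple pole. Since $d\ge r\ge n$, Lemma \ref{poleroot} shows that it is a root of $b_{\bm f^{\bm a}}(s)$.
\end{proof}

\section{Dimension two case}\label{sec4}

We take the notation of Theorem \ref{two}, put $f:=\bm f^{\bm a}$, and assume that $a_1=\max_ia_i$. The substantial case is $a_1>d/2$. There Shi and Zuo \cite[Section 4]{SZ24} write the residue as a regularized integral. After a normalization, they show by differentiating twice that it is convex in $(a_2,\dots,a_r)$, and they observe that it vanishes when only two lines remain. We use their comparison with pairs of lines, but apply convexity to the integrand. No regularization is then needed.

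Let $\mathbb S\subseteq\C^2$ be the unit sphere, with its usual measure $\mathrm d\omega$. Recall that $\int_{\mathbb S}|z_1|^{2t}\,\mathrm d\omega=2\pi^2/(t+1)$ for $t>-1$. The circles $C_i:=\mathbb S\cap\{f_i=0\}$ are pairwise disjoint.

\begin{lemma}\label{polar}
Let $u(s,\bm z)$ be a linear combination of functions $|g|^{2s}$, where the $g$ are nonzero homogeneous polynomials of degree $d$. Suppose that $u(s,\cdot)$ has an integrable majorant on $\mathbb S$, locally uniformly in some half-plane $\re s>-2/d-\varepsilon$ with $\varepsilon>0$. Then the continuation of $\int u\varphi\dz$ has at most a simple pole at $-2/d$, with residue
\[
\frac{\varphi(\bm 0)}{2d}\int_{\mathbb S}u(-2/d,\omega)\,\mathrm d\omega .
\]
\end{lemma}

\begin{proof}
For $\re s>0$, polar coordinates and an integration by parts in the radius give
\begin{equation}\label{eq:polar}
\int_{\C^2}u\varphi\dz=\frac1{2ds+4}\int_{\mathbb S}u(s,\omega)\Phi(s,\omega)\,\mathrm d\omega,
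\qquad
\Phi(s,\omega):=-\int_0^\infty t^{2ds+4}\frac{\mathrm d}{\mathrm dt}\varphi(t\omega)\,\mathrm dt .
\end{equation}
For $\re s>-5/(2d)$, the function $\Phi$ is continuous, and holomorphic in $s$. Moreover $\Phi(-2/d,\omega)=\varphi(\bm 0)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
(1) Near $C_i$, the function $|f|$ is comparable to $|f_i|^{a_i}$. So Lemma \ref{polar} applies to $u=|f|^{2s}$ on the half-plane $\re s>-1/a_1$, which contains $-2/d$. The residue is positive.

(2) Since $r\ge3$, we have $a_i<d/2$ for $i\ge2$. Formula \eqref{eq:polar} with $u=|f|^{2s}$ remains valid for $\re s>-2/d$. Let $s\downarrow-2/d$, so that $\Phi\to\varphi(\bm 0)$ uniformly on $\mathbb S$. A small neighborhood of $C_1$ contributes an amount comparable to $1/(a_1s+1)$ to the integral over $\mathbb S$, and the rest stays bounded. Thus the meromorphic function $Z_{f,\varphi}(s)$ is comparable to $(s+2/d)^{-2}$, and the pole is double.

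(3) Changing coordinates and rescaling the $f_i$ preserves the hypotheses on $\varphi$ and multiplies the zeta function by $\kappa_1\kappa_2^s$ with $\kappa_1,\kappa_2>0$. So we may assume that $f_1=z_1$ and $f_i=z_2+\alpha_iz_1$ for $i\ge2$. Put $e:=d-a_1<d/2$. For $i\ge2$ put $v_i:=a_i/e$ and $g_i:=f_1^{a_1}f_i^{e}$. Then $\sum_{i\geq 2} v_i=1$ and $|f|=\prod_{i\ge2}|g_i|^{v_i}$. Consider
\[
u(s,\bm z):=\sum_{i\ge2}v_i|g_i|^{2s}-|f|^{2s}.
\]
For real $s$, the inequality of arithmetic and geometric means gives $u\ge0$ off $A$, with strict inequality where $|f_2|\ne|f_3|$.

Near $C_1$, put $\ell_i:=2\log|1+\alpha_iz_1/z_2|=O(|z_1|)$. Then
\[
u=|z_1|^{2a_1s}|z_2|^{2es}\Big(\sum_{i\ge2}v_i\exp(s\ell_i)-\exp\Big(s\sum_{i\ge2}v_i\ell_i\Big)\Big)=O\big(|z_1|^{2a_1\re s+2}\big),
\]
because the terms of order zero and one in the $\ell_i$ cancel. Near $C_i$ with $i\ge2$, we have $u=O(1+|f_i|^{2e\re s})$. Both bounds are locally uniform in $s$. They are integrable on the half-plane $\re s>\max\{-2/a_1,-1/e\}$, which contains $-2/d$. By Lemma \ref{polar}, the function
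\[
\sum_{i\ge2}v_iZ_{g_i,\varphi}(s)-Z_{f,\varphi}(s)
\]
has a simple pole with positive residue at $-2/d$.

It remains to see that each $Z_{g_i,\varphi}$ is holomorphic at $-2/d$. In the coordinates $(f_1,f_i)$,
\[
\partial_1^{a_1}\partial_2^{e}\,g_i^{s+1}=\prod_{k=1}^{a_1}(a_1s+k)\prod_{k=1}^{e}(es+k)\cdot g_i^s .
\]
Since $1<2a_1/d<2$ and $0<2e/d<1$, this gives $b_{g_i}(-2/d)\ne0$. Lemma \ref{poleroot} completes the proof.
\end{proof}

\end{document}
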